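\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sk}{\,\|_{\kappa}\,}

\title[The semi-ordinary $p$-stabilization of Siegel Eisenstein series]
{A short proof of the semi-ordinary $p$-stabilization formula for Siegel Eisenstein series and of its $p$-adic interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

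\begin{abstract}
Kawamura determined all Fourier coefficients of the semi-ordinary $p$-stabilization of the Siegel Eisenstein series for $\Sp(2n)_{/\Q}$, and deduced the existence of a $\Lambda$-adic Siegel Eisenstein series. We give a short proof of both results. Every form in question is shown to be proportional to a special value of the Eisenstein series supported on the open Bruhat cell, and the factor of proportionality is read off from the constant term. The proof needs no recursion formula for Siegel series, no ramified local integral, no explicit functional equation and no overconvergent modular form.
\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be a primitive Dirichlet character modulo $M\ge 1$, let $\kappa>2$ satisfy $\chi(-1)=(-1)^\kappa$, and let $p\nmid M$ be a prime. In the Eisenstein series of genus one,
\begin{equation}\label{eq:genus1}
E_{\kappa,\chi}=\frac{L(1-\kappa,\chi)}{2}+\sum_{m=1}^{\infty}\Bigl(\sum_{d\mid m}\chi(d)\,d^{\kappa-1}\Bigr)q^m,
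\end{equation}
the terms with $p\mid d$ do not vary $p$-adically continuously with $\kappa$. A polynomial in Atkin's operator removes them: the form $E^*_{\kappa,\chi}=E_{\kappa,\chi}\sk(U_p-\chi(p)p^{\kappa-1})$ is again given by \eqref{eq:genus1}, with $\chi$ now regarded as a character modulo $Mp$. These forms go back to Serre \cite{Se}, and they are interpolated by the ordinary $\Lambda$-adic Eisenstein series of Hida and Wiles \cite{H,Wi}.

Kawamura \cite{Kaw} extended this to every genus $n$, for characters $\chi$ modulo $M$ which we shall call \emph{admissible}. This means that either
\begin{enumerate}
\item[(i)] $M=1$, or
\item[(ii)] $M>1$ is odd, $\chi$ is primitive, and $\chi_l^2\neq1$ for the $l$-component $\chi_l$ at each prime $l\mid M$.
\end{enumerate}
He applied a polynomial of degree $n$ in the operator $U_{p,n}$ to the Siegel Eisenstein series $E^{(n)}_{\kappa,\chi}$, and proved that this deletes the $p$-part of every Fourier coefficient \cite[Theorem 4.2]{Kaw}. From this he obtained a $\Lambda$-adic form whose specializations of weight $\kappa>n(n+1)/2$ are classical for odd $p$ \cite[Theorems 4.4 and 5.4]{Kaw}.

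His proof has three stages. The first is the Fourier expansion of $E^{(n)}_{\kappa,\chi}$, whose ramified factors were computed by Takemori \cite{T} from Ikeda's local functional equation \cite{Ik}. The second is an identity for Siegel series, derived from the rationality theorems of Kitaoka and B\"ocherer--Sato \cite{Ki2,BS} and an induction with Katsurada's recursion formulas \cite{Kat}. The third, needed when the character is quadratic at $p$, uses Pilloni's Hida theory \cite{Pi} and the classicality theorem of \cite{BPS}. For $M=1$ and odd $p$, B\"ocherer, Gunji and Kikuta \cite{BGK} have since computed the Eisenstein series of level $p$ fixed by $U_{p,n}$, with trivial or quadratic character, more directly. They start from the explicit functional equation of Gunji \cite{G}, which is obtained by diagonalizing $U_{p,n}$ and computing constant terms.

The purpose of this article is to prove Kawamura's theorems in full without any of these results. For a character $\psi$ modulo $N$, consider the open-cell series
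\[
E(Z,s;\phi_\psi)=\det({\rm Im}\,Z)^s\sum_{\{C,D\}}\psi(\det C)\det(CZ+D)^{-\kappa}|\det(CZ+D)|^{-2s}.
\]
For $N>1$, the primes dividing $N$ do not occur in its Fourier coefficients. Its normalized value $G_{\kappa,\psi}$ at $s=(n+1)/2-\kappa$ is a holomorphic modular form with exactly the coefficients we are looking for (cf. Proposition \ref{prop:G} below). Two short matrix computations then show that $E^{(n)}_{\kappa,\psi}$, for admissible $\psi$, and the $p$-stabilization of $E^{(n)}_{\kappa,\chi}$ are proportional to such forms (cf. Propositions \ref{prop:E} and \ref{prop:U}). Since $U_{p,n}$ does not change the constant term, the factors of proportionality never have to be computed. This gives the stabilization formula in \S4 (cf. Theorem \ref{thm:stab}). In \S5 every arithmetic specialization of the $\Lambda$-adic series is seen to be some $G_{\kappa,\psi}$, hence classical (cf. Theorem \ref{thm:Lambda}). That argument also covers $p=2$ and all weights $\kappa>n/2$.

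We quote three general facts about Eisenstein series, stated in \S2. Two of them, the shape of the unramified Siegel series and Shimura's archimedean formula, also underlie \cite{Kaw} and \cite{BGK}. The third is the bare existence of a functional equation.

The ingredients have precedents. The evaluation at $s=(n+1)/2-\kappa$ goes back to Shimura and Feit \cite{S2,Fe}, and was used for $p$-adic interpolation by Panchishkin \cite{Pa}. Our proof of Proposition \ref{prop:G} is the computation found in \cite[\S2]{BGK}, stripped of the factors that come from the functional equation. Takemori \cite{T} already constructed and interpolated Eisenstein series with such coefficients for $\kappa>n+1$, and the letter $G$ is his. The triangular action of $U_{p,n}$ on Eisenstein series is known from the work of B\"ocherer, Walling and Gunji \cite{Bo,Wal,G}; we prove the little we need of it. Our contribution is to combine these ideas so that the explicit local computations become unnecessary.

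\begin{notation}
We fix $n\ge1$ and put $\rho=(n+1)/2$ and $e(z)=\exp(2\pi\sqrt{-1}z)$. A Dirichlet character modulo $N$ is a function on $\Z$ vanishing exactly at the integers not prime to $N$; for $N=1$ it is the constant $1$. Products of characters are taken pointwise, and $L(s,\psi)=\sum_{m\geq1}\psi(m)m^{-s}$ even when $\psi$ is imprimitive. We write $L^{\{p\}}$ when the Euler factor at $p$ is removed.

Points of the Siegel upper half space $\mathfrak H_n$ are written $Z=x+\sqrt{-1}\,y$. For $T$ in the set $\Sym^*_n(\Z)$ of half-integral symmetric matrices, put ${\bf q}^T=e(\tr(TZ))$. Formal sums $\sum_{T\ge0}a(T){\bf q}^T$ with coefficients in a ring $R$ form the ring $R[[{\bf q}]]^{(n)}$. For a symplectic similitude $g=\left[\begin{smallmatrix}A_g&B_g\\C_g&D_g\end{smallmatrix}\right]$ with multiplier $\nu>0$, put
\[
(F\sk g)(Z)=\nu^{n\kappa-n\rho}\det(C_gZ+D_g)^{-\kappa}F\bigl((A_gZ+B_g)(C_gZ+D_g)^{-1}\bigr).
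\]
The group $\Gamma_0(N)\subset\Sp(2n,\Z)$ is defined by $C_\gamma\equiv0\pmod N$, and $\mathscr M_\kappa(\Gamma_0(N),\psi)^{(n)}$ is the space of holomorphic modular forms with $F\sk\gamma=\psi(\det D_\gamma)F$ for $\gamma\in\Gamma_0(N)$. The Hecke operators prime to $N$ are $F\mapsto\sum_g\psi(\det A_g)F\sk g$, summed over $g\in\Gamma_0(N)\backslash\Gamma_0(N)g_0\Gamma_0(N)$, where $g_0$ is integral, has positive multiplier prime to $N$, and $C_{g_0}\equiv0\pmod N$. A \emph{Hecke eigenform} is a common eigenfunction of these.
\end{notation}

\section{Siegel Eisenstein series and the open cell}

In this section $\psi$ is any Dirichlet character modulo $N\geq1$, and $\kappa>n/2$ is an integer with $\psi(-1)=(-1)^\kappa$. Put
\[
s_0:=\rho-\kappa .
\]

By a \emph{pair} over a ring $R$ we mean the lower half $(C,D)$ of a matrix in $\Sp(2n,R)$. Over $\Z$, this says that $C\,{}^tD$ is symmetric and that $(C,D)$ has rank $n$ modulo every prime. Taking row spaces identifies the classes $\{C,D\}$ of integral pairs under left multiplication by $\GL(n,\Z)$ with the Lagrangian subspaces of $\Q^{2n}$.

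Let $I(\psi)$ be the space of functions $\phi$ on the pairs over $\Z/N\Z$ such that $\phi(AC,AD)=\psi(\det A)\phi(C,D)$ for all $A\in\GL(n,\Z/N\Z)$. For $\phi\in I(\psi^{\pm1})$, put
\begin{gather*}
j_s(C,D;Z):=\det(y)^s\det(CZ+D)^{-\kappa}|\det(CZ+D)|^{-2s},\\
E(Z,s;\phi):=\sum_{\{C,D\}}\phi(C,D)\,j_s(C,D;Z).
\end{gather*}
The series converges absolutely for $\kappa+2\,{\rm Re}(s)>n+1$. We use two elements $\phi_\psi\in I(\psi)$ and $\phi^\circ_\psi\in I(\psi^{-1})$:
\[
\phi_\psi(C,D):=\psi(\det C),\qquad
\phi_\psi^\circ(C,D):=\begin{cases}\psi^{-1}(\det D)&\text{if }C\equiv0\pmod N,\\0&\text{otherwise}.\end{cases}
\]
Both satisfy
\begin{equation}\label{eq:equiv}
\phi((C,D)\gamma)=\psi^{-1}(\det D_\gamma)\,\phi(C,D)\quad\text{for all }\gamma\in\Sp(2n,\Z/N\Z)\text{ with }C_\gamma=0,
\end{equation}
so both series have weight $\kappa$ and character $\psi$ under $\Gamma_0(N)$. For $\kappa>n+1$, the \emph{Siegel Eisenstein series} is
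\begin{equation}\label{eq:defE}
E^{(n)}_{\kappa,\psi}(Z):=2^{-[(n+1)/2]}L(1-\kappa,\psi)\prod_{i=1}^{[n/2]}L(1-2\kappa+2i,\psi^2)\cdot E(Z,0;\phi^\circ_\psi).
\end{equation}
Letting $y\to\infty$ through scalar matrices, we see that $E(Z,0;\phi_\psi^\circ)$ has constant term $1$. The factor in front of it is nonzero, because each $L$-value is taken at a negative integer of the correct parity.

Here are the three facts we quote.

\begin{fact}[Langlands \cite{La}; see also \cite{BL}]\label{fact:L}
The series $E(Z,s;\phi)$ continues to a meromorphic function of $s\in\mathbb C$ with values in $C^\infty(\mathfrak H_n)$. There is a meromorphic family of linear maps $\mathcal M(s):I(\psi)\to I(\psi^{-1})$, invertible for generic $s$ and commuting with right translation by $\Sp(2n,\Z/N\Z)$, such that
\[
E(Z,s;\phi)=E(Z,s_0-s;\mathcal M(s)\phi).
\]
\end{fact}

In adelic terms, $I(\psi)$ is the space of vectors of weight $\kappa$ and principal level $N$ in a degenerate principal series with parameter $\kappa+2s-\rho$, and $\mathcal M(s)$ is the standard intertwining operator. No formula for $\mathcal M(s)$ will be used.

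Any $T\in\Sym_n^*(\Z)$ of rank $r$ is $\GL(n,\Z)$-equivalent to ${\rm diag}(T',0_{n-r})$ with $T'$ nondegenerate. Put $\mathfrak D_{T'}=2^{2[r/2]}\det T'$, and let $\delta_r$ be $1$ for even $r$ and $0$ for odd $r$. Factors with exponent $\delta_r=0$ are omitted. For even $r$, write $(-1)^{r/2}\mathfrak D_{T'}=\mathfrak d_{T'}\mathfrak f_{T'}^2$ with $\mathfrak d_{T'}$ equal to $1$ or to a fundamental discriminant, and let $\theta_T=\left(\frac{\mathfrak d_{T'}}{*}\right)$. For $r=0$ we take $\mathfrak D_{T'}=1$. For $R\in\Sym_n(\Q)$ put $\mu(R)=[\Z^n+\Z^nR:\Z^n]$. The Siegel series at a prime $l$ is
\[
b_l(T;X):=\sum_{R\in\Sym_n(\Z[1/l])/\Sym_n(\Z)}e(\tr(TR))\,X^{{\rm val}_l(\mu(R))}.
\]

\begin{fact}[{Kitaoka \cite{Ki1}, Shimura \cite[Theorem 3.2 and Proposition 3.6]{S3}}]\label{fact:K}
We have
\[
b_l(T;X)=\frac{(1-X)\prod_{i=1}^{[n/2]}(1-l^{2i}X^2)}{(1-\theta_T(l)\,l^{n-r/2}X)^{\delta_r}\prod_{i=[r/2]+1}^{[n/2]}(1-l^{2n-2i+1}X^2)}\;F_l(T';l^{n-r}X),
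\]
where $F_l(T';X)\in\Z[X]$ is independent of $n$ and has constant term $1$. It equals $1$ unless $l\mid\mathfrak f_{T'}$ (for even $r$) or $l\mid\mathfrak D_{T'}$ (for odd $r$).
\end{fact}

The case $r=n$ of this formula is the definition of $F_l$. Next, put $\Gamma_m(s)=\pi^{m(m-1)/4}\prod_{j=0}^{m-1}\Gamma(s-j/2)$ and, for ${\rm Re}(\alpha+\beta)>n$,
\[
\xi(y,T;\alpha,\beta):=\int_{\Sym_n(\mathbb R)}e(-\tr(Tx))\det(x+\sqrt{-1}\,y)^{-\alpha}\det(x-\sqrt{-1}\,y)^{-\beta}\,dx .
\]

\begin{fact}[{Shimura \cite[Theorem 4.2, (4.34.K) and (4.35.K)]{S1}}]\label{fact:S}
If $T$ has rank $r$ and $t$ negative eigenvalues, then
\[
\xi(y,T;\alpha,\beta)=\frac{\Gamma_{n-r}(\alpha+\beta-\rho)}{\Gamma_{n-r+t}(\beta)}\,\Omega(y,T;\alpha,\beta)
\]
with $\Omega$ entire in $(\alpha,\beta)$. If $t=0$, then $\Omega(y,T;\rho,\beta)=c(\beta)\det(y)^{-\beta}\exp(-2\pi\tr(Ty))$, where $c(\beta)=e(n(\beta-\rho)/4)\,2^{n-n\beta}\pi^{n\rho}\,\Gamma_n(\rho)^{-1}$ is nonzero and independent of $T$.
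\end{fact}

Facts \ref{fact:K} and \ref{fact:S} are both reproduced in \cite[\S2.1]{BGK}. Now define
\[
B_T(w):=L(1-w+r/2,\theta_T\psi)^{\delta_r}\prod_{i=[r/2]+1}^{[n/2]}L(1-2w+2i,\psi^2)\prod_{l\nmid N}F_l(T';\psi(l)\,l^{w-r-1})
\]
and
\begin{equation}\label{eq:defG}
G_{\kappa,\psi}:=\sum_{T\ge0}A_{\kappa,\psi}(T)\,{\bf q}^T,\qquad A_{\kappa,\psi}(T):=2^{[(r+1)/2]-[(n+1)/2]}B_T(\kappa).
\end{equation}
Note that $A_{\kappa,\psi}(0_n)$ is the normalizing factor in \eqref{eq:defE}.

\begin{lem}\label{lem:Hecke}
The series $E(Z,s;\phi_\psi)$ is an eigenfunction of the Hecke operators prime to $N$, with eigenvalues entire in $s$.
\end{lem}

\begin{proof}
The classes with $\det C$ prime to $N$ form a single $\Gamma_0(N)$-orbit. Indeed, let $(A,B)$ complete such a pair $(C,D)$ to an element of $\Sp(2n,\Z)$. Since $AC^{-1}$ is symmetric modulo $N$, we can choose $A\equiv0\pmod N$, and then $\left[\begin{smallmatrix}C&D\\-A&-B\end{smallmatrix}\right]\in\Gamma_0(N)$ carries $(1_n,0_n)$ to $(C,D)$.

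Each matrix $g$ in a Hecke operator is invertible and block upper triangular modulo $N$. So it permutes the Lagrangians of this orbit, and it permutes the corresponding terms $j_s$ up to factors entire in $s$. The operator therefore produces a series over the same orbit, whose coefficients again transform under $\Gamma_0(N)$ as in \eqref{eq:equiv}. Such coefficients are determined by the one at $(1_n,0_n)$.
\end{proof}

\begin{prop}\label{prop:G}
Suppose that $N>1$. Then
\[
G_\psi(Z,s):=c(s_0)^{-1}L(\kappa+2s,\psi)\prod_{i=1}^{[n/2]}L(2\kappa+4s-2i,\psi^2)\cdot E(Z,s;\phi_\psi)
\]
is holomorphic at $s=s_0$, with value $G_{\kappa,\psi}$. Moreover, $G_{\kappa,\psi}$ is a nonzero Hecke eigenform in $\mathscr M_\kappa(\Gamma_0(N),\psi)^{(n)}$.
\end{prop}

\begin{proof}
As $N>1$, only classes with $\det C\ne0$ contribute. They correspond bijectively to the matrices $R=C^{-1}D\in\Sym_n(\Q)$, and we may take $\det C=\mu(R)$. Poisson summation over each coset of $\Sym_n(\Z)$ gives, for large ${\rm Re}(s)$,
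\[
E(Z,s;\phi_\psi)=\det(y)^s\sum_{T\in\Sym_n^*(\Z)}\xi(y,T;\kappa+s,s)\prod_{l\nmid N}b_l(T;\psi(l)\,l^{-\kappa-2s})\,e(\tr(Tx)).
\]
Put $\sigma=s-s_0$. By Facts \ref{fact:K} and \ref{fact:S}, the coefficient of $e(\tr(Tx))$ in $G_\psi(Z,s)$ is
\begin{equation}\label{eq:coef}
B_T(\kappa-2\sigma)\cdot\frac{\Gamma_{n-r}(s_0+2\sigma)}{\Gamma_{n-r+t}(s_0+\sigma)}\cdot\frac{\det(y)^s\,\Omega(y,T;\rho+\sigma,s)}{c(s_0)} .
\end{equation}
The outer factors are holomorphic at $\sigma=0$, since $\kappa>n/2$. Up to a power of $\pi$, which is $1$ when $t=0$, the middle factor is
\[
\prod_{m=r+2}^{n+1}\frac{\Gamma(m/2-\kappa+2\sigma)}{\Gamma(m/2-\kappa+\sigma)}\cdot\prod_{m=r+2-t}^{r+1}\frac1{\Gamma(m/2-\kappa+\sigma)} .
\]
Here $m\le n+1\le2\kappa$, so $\Gamma$ has a pole at $m/2-\kappa$ exactly when $m$ is even. As $\sigma\to0$, each quotient in the first product tends to $1/2$ for even $m$ and to $1$ for odd $m$. That product therefore tends to $2^{[(r+1)/2]-[(n+1)/2]}$, and \eqref{eq:coef} is holomorphic at $\sigma=0$ for every $T$.

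If $t=0$, its value is $A_{\kappa,\psi}(T)\exp(-2\pi\tr(Ty))$. If $t>0$, the second product vanishes at $\sigma=0$ unless $t=1$ and $r$ is even. In that last case $\det T'<0$, so $\theta_T\psi(-1)=-(-1)^k$ with $k=\kappa-r/2\ge1$. As $\theta_T\psi$ has modulus greater than $1$, we get $L(1-k,\theta_T\psi)=0$, that is, $B_T(\kappa)=0$.

If $G_\psi(Z,s)$ had a pole at $s_0$, its leading Laurent coefficient would be a nonzero smooth periodic function with all Fourier coefficients zero. So there is no pole, and the value is the convergent series $G_{\kappa,\psi}$. It inherits the transformation law, and it is a Hecke eigenform by Lemma \ref{lem:Hecke}. It is holomorphic at the cusps by Koecher's principle if $n>1$, and by the polynomial growth of its coefficients if $n=1$ (cf. \cite[Theorem 2.1.4]{Mi}). Its coefficient at ${\rm diag}(1,0,\dots,0)$ is nonzero.
\end{proof}

The following count will be used twice.

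\begin{lem}\label{lem:count}
Let $l$ be a prime and $(C,D)$ a pair over $\mathbb F_l$ with $C$ of corank $j$. For $0\le i\le n$, the number $\nu_{ij}$ of $S\in\Sym_n(\mathbb F_l)$ with ${\rm rank}(D-CS)=i$ depends on the pair only through $j$. It is zero if and only if $i<j$, and $\nu_{jj}=l^{j(2n-j+1)/2}$.
\end{lem}

\begin{proof}
The number is unchanged by $(C,D)\mapsto(ACV,AD\,{}^tV^{-1})$ for $A,V\in\GL(n,\mathbb F_l)$. So we may assume $C={\rm diag}(1_{n-j},0_j)$. Then $D=\left[\begin{smallmatrix}D_1&*\\0&D_4\end{smallmatrix}\right]$ with $D_1$ symmetric of size $n-j$ and $D_4$ invertible. Hence ${\rm rank}(D-CS)=j+{\rm rank}(D_1-S_1)$, where $S_1$ is the upper left block of $S$. The other $j(2n-j+1)/2$ independent entries of $S$ are free.
\end{proof}

\begin{prop}\label{prop:E}
If $\psi$ is admissible, there is a meromorphic function $f(s)$ such that
\begin{equation}\label{eq:FE}
E(Z,s_0-s;\phi^\circ_\psi)=f(s)\,E(Z,s;\phi_\psi).
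\end{equation}
If moreover $N>1$ and $\kappa>n+1$, then $E^{(n)}_{\kappa,\psi}=G_{\kappa,\psi}$.
\end{prop}

\begin{proof}
For generic $s$, the function $\mathcal M(s)\phi_\psi$ is a nonzero element of $I(\psi^{-1})$ satisfying \eqref{eq:equiv}. For \eqref{eq:FE} it thus suffices to show that any such $\phi$ vanishes on the pairs with $C\neq0$ in $\Z/N\Z$, since it is then a multiple of $\phi^\circ_\psi$. This is vacuous for $N=1$. For $N>1$, Lemma \ref{lem:count} and the Chinese remainder theorem give a symmetric $S$ with $D-CS$ invertible. As $\phi(C,D)=\phi(C,D-CS)$, we may assume that $D=1_n$ and that $C\ne0$ is symmetric.

Since $N$ is odd, there is a column vector $v$ with $d={}^tvCv\neq0$. The character $\psi^2$ is primitive: at a prime $l$ dividing $N$ exactly once this is assumed, and otherwise it holds because squaring is bijective on $1+l^k\Z_l$ for $k\geq1$. Hence there is $b\in\Z/N\Z$ such that $1+bd$ is a unit and $\psi^2(1+bd)\ne1$. Put $B=1_n+b\,Cv\,{}^tv$. Then $\det B=1+bd$ and $BC=C\,{}^tB$, and $B^2=1_n+CS'$ with $S'=(2b+b^2d)\,v\,{}^tv$. Therefore
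\[
(C,1_n)\begin{bmatrix}1_n&S'\\0&1_n\end{bmatrix}=(C,B^2)=B\,(C,1_n)\begin{bmatrix}{}^tB^{-1}&0\\0&B\end{bmatrix}.
\]
Applying $\phi$ gives $\phi(C,1_n)=\psi^{-2}(1+bd)\,\phi(C,1_n)$, so $\phi(C,1_n)=0$. This proves \eqref{eq:FE}.

Now let $N>1$ and $\kappa>n+1$. The left side of \eqref{eq:FE} converges near $s=s_0$, and it equals $G_\psi(Z,s)$ times a meromorphic function of $s$. That function has no pole at $s_0$, because $G_{\kappa,\psi}\neq0$. So $E^{(n)}_{\kappa,\psi}$ is a multiple of $G_{\kappa,\psi}$, and the two have the same nonzero constant term.
\end{proof}

\section{The generalized Atkin $U_p$-operator}

Let $p$ be a prime. On functions on $\mathfrak H_n$ which are periodic under $\Sym_n(\Z)$, define
\[
(F\sk U_{p,n})(Z):=p^{-n\rho}\sum_{S\in\Sym_n(\Z)/p\Sym_n(\Z)}F\Bigl(\frac{Z+S}{p}\Bigr).
\]
This operator sends $\sum a(T){\bf q}^T$ to $\sum a(pT){\bf q}^T$. On forms of level $N$ it commutes with the Hecke operators prime to $Np$ (cf. \cite{AZ}). We have $\theta_{pT}=\theta_T$ for even $r$. For $l\ne p$, the substitution $R\mapsto pR$ gives $b_l(pT;X)=b_l(T;X)$, and hence $F_l(pT';X)=F_l(T';X)$. Thus
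\begin{equation}\label{eq:fixed}
G_{\kappa,\psi}\sk U_{p,n}=G_{\kappa,\psi}\qquad\text{if }p\mid N.
\end{equation}

Let $\chi$ be a character modulo $M$ with $p\nmid M$ and $\chi(-1)=(-1)^\kappa$, and let $\chi^*$ be the induced character modulo $Mp$. Put
\[
X_s:=\chi(p)\,p^{-\kappa-2s},\qquad\lambda_j(s):=p^{n(s-s_0)}\,p^{j(2n-j+1)/2}X_s^{\,j}.
\]

\begin{prop}\label{prop:U}
There is an entire function $h(s)$ such that
\[
E(Z,s;\phi_\chi)\sk\prod_{j=1}^n\bigl(U_{p,n}-\lambda_j(s)\bigr)=h(s)\,E(Z,s;\phi_{\chi^*}).
\]
\end{prop}

\begin{proof}
We may assume that ${\rm Re}(s)$ is large. Write $E(Z,s;\phi_\chi)=E_0+\dots+E_n$, where $E_j$ is the sum over the classes for which $C$ has corank $j$ modulo $p$. Then $E_0=E(Z,s;\phi_{\chi^*})$.

Fix $S\in\Sym_n(\Z)$. The map $(C,D)\mapsto(pC,D-CS)$ is given by a symplectic similitude. It therefore permutes the Lagrangians, and so induces a permutation $\{C,D\}\mapsto\{C',D'\}$ of the classes. Let $i$ be the rank of $D-CS$ modulo $p$. After left multiplication by $\GL(n,\Z)$ we can write
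\[
(C,\,D-CS)=\begin{bmatrix}C_1&D_1\\C_2&pD_2\end{bmatrix},
\]
where the blocks are integral and the upper ones have $i$ rows. Modulo $p$, the block $D_1$ has rank $i$, and $C_2$ has rank $n-i$ because the whole matrix has rank $n$. So we may take
\[
(C',D')=\begin{bmatrix}pC_1&D_1\\C_2&D_2\end{bmatrix},
\]
as this matrix has the required row space and has rank $n$ modulo every prime. We see that $C'$ has corank $i$ modulo $p$, that $\det C'=p^i\det C$, and that $\det(C'(Z+S)/p+D')=p^{i-n}\det(CZ+D)$. Hence
\[
p^{-n\rho}\,\chi(\det C')\,j_s\Bigl(C',D';\frac{Z+S}{p}\Bigr)=p^{n(s-s_0)}X_s^{\,i}\,\chi(\det C)\,j_s(C,D;Z).
\]
Sum this over $S$ modulo $p$ and over the classes $\{C',D'\}$ of corank $i$. By Lemma \ref{lem:count} with $l=p$,
\[
E_i\sk U_{p,n}=\lambda_i(s)\,E_i+p^{n(s-s_0)}X_s^{\,i}\sum_{j<i}\nu_{ij}E_j .
\]
Thus $U_{p,n}-\lambda_i(s)$ maps each of $E_0,\dots,E_i$ to a combination of $E_0,\dots,E_{i-1}$ with entire coefficients. Apply this for $i=n,n-1,\dots,1$.
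\end{proof}

\section{The semi-ordinary $p$-stabilization}

Let $\chi$ be an admissible character modulo $M$, let $p\nmid M$ be any prime, and let $\kappa>n+1$ satisfy $\chi(-1)=(-1)^\kappa$. Put
\[
\lambda_j:=\lambda_j(s_0)=\chi(p)^j\,p^{j\kappa-j(j+1)/2},\qquad
\mathcal P:=(1-\chi(p)p^{\kappa-1})\prod_{i=1}^{[n/2]}(1-\chi^2(p)p^{2\kappa-2i-1}).
\]
We have $|\lambda_j|>1$ for $1\le j\le n$. In the notation of \cite{Kaw}, with $X=\chi(p)p^{\kappa-n-1}$, the expressions $\mathcal P$, $\prod_j(1-\lambda_j)$ and $\prod_j(Y-\lambda_j)$ are $\mathcal P_p^{(n)}(X,1)$, $\mathcal R_p^{(n)}(X,1)$ and $\widetilde{\mathcal R}_p^{(n)}(X,Y)$. So the following is Theorem 4.2 of that paper.

\begin{thm}\label{thm:stab}
The form
\[
(E^{(n)}_{\kappa,\chi})^*:=\mathcal P\cdot E^{(n)}_{\kappa,\chi}\sk\prod_{j=1}^n\frac{U_{p,n}-\lambda_j}{1-\lambda_j}
\]
is equal to $G_{\kappa,\chi^*}$, and it has the following properties.
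\begin{enumerate}
\item[{\rm(I)}] It is a Hecke eigenform in $\mathscr M_\kappa(\Gamma_0(Mp),\chi)^{(n)}$, with the same eigenvalues as $E^{(n)}_{\kappa,\chi}$ outside $Mp$.
\item[{\rm(II)}] Its Fourier coefficient at a matrix $T\ge0$ of rank $r$, where $0\le r\le n$, is
\begin{multline*}
\qquad 2^{[(r+1)/2]-[(n+1)/2]}\,L^{\{p\}}(1-\kappa+r/2,\theta_T\chi)^{\delta_r}\\
\times\prod_{i=[r/2]+1}^{[n/2]}L^{\{p\}}(1-2\kappa+2i,\chi^2)\prod_{l\ne p}F_l(T';\chi(l)\,l^{\kappa-r-1}),
\end{multline*}
and it is fixed by $U_{p,n}$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:FE} for $\chi$ and Proposition \ref{prop:U}, the function
\[
E(Z,s_0-s;\phi^\circ_\chi)\sk\prod_{j=1}^n\bigl(U_{p,n}-\lambda_j(s)\bigr)
\]
equals $G_{\chi^*}(Z,s)$ times a meromorphic function of $s$. It is holomorphic at $s_0$ because $\kappa>n+1$, while $G_{\chi^*}(Z,s_0)=G_{\kappa,\chi^*}\ne0$ by Proposition \ref{prop:G}. Hence $(E^{(n)}_{\kappa,\chi})^*$ is a multiple of $G_{\kappa,\chi^*}$. Since $U_{p,n}$ preserves constant terms, the constant term of $(E^{(n)}_{\kappa,\chi})^*$ is
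\[
\mathcal P\cdot A_{\kappa,\chi}(0_n)=A_{\kappa,\chi^*}(0_n)\neq0 .
\]
So the two forms are equal, and (II) follows from \eqref{eq:defG} and \eqref{eq:fixed}.

The form lies in $\mathscr M_\kappa(\Gamma_0(Mp),\chi)^{(n)}$ by Proposition \ref{prop:G}. Finally, $E^{(n)}_{\kappa,\chi}$ is a Hecke eigenform by Lemma \ref{lem:Hecke} and \eqref{eq:FE}, and $U_{p,n}$ commutes with the Hecke operators prime to $Mp$. This gives (I).
\end{proof}

\section{The $\Lambda$-adic Siegel Eisenstein series}

We keep $\chi$, $M$ and $p$ as in \S4. Put ${\bf p}=4$ if $p=2$ and ${\bf p}=p$ otherwise, and put $u=1+{\bf p}$. Fix an isomorphism $\mathbb C\simeq\mathbb C_p$. Let $\omega$ be the Teichm\"uller character, and for $d\in\Z_p^\times$ define $\ell(d)\in\Z_p$ by $d=\omega(d)\,u^{\ell(d)}$. A character $\varepsilon$ of $1+{\bf p}\Z_p$ of order $p^m$ is viewed as the Dirichlet character $d\mapsto\varepsilon(u^{\ell(d)})$ modulo ${\bf p}p^m$. Let $F_\Lambda$ be the field of fractions of $\Lambda=\Z_p[\chi][[X]]$. We need the Kubota--Leopoldt $L$-function in Iwasawa's form.

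\begin{fact}[{cf. \cite[\S7.2]{Was}}]\label{fact:KL}
Let $\eta$ be an even Dirichlet character with values in $\Z_p[\chi]$, ramified at each prime $l\neq p$ dividing its modulus. Let $\eta_p$ be its $p$-component. There is $\mathcal L(\eta;X)\in F_\Lambda$ such that $(\eta_p(u)(1+X)-1)\,\mathcal L(\eta;X)\in2\Lambda$ and
\[
\mathcal L(\eta;\varepsilon(u)u^k-1)=L^{\{p\}}(1-k,\eta\,\omega^{-k}\varepsilon)
\]
for all integers $k\ge1$ and all $\varepsilon$ of finite order.
\end{fact}

Fix an integer $a$ with $\chi(-1)=(-1)^a$. Define $\mathcal E^{(n)}_{\chi\omega^a}(X)=\sum_{T\ge0}\mathcal A(T;X)\,{\bf q}^T\in F_\Lambda[[{\bf q}]]^{(n)}$ by\footnote{This is Equation (14) of \cite{Kaw}, where $\chi^2$ is misprinted as $\chi$.}
\begin{multline*}
\mathcal A(T;X):=2^{[(r+1)/2]-[(n+1)/2]}\,\mathcal L\bigl(\theta_T\chi\omega^{a-r/2};u^{-r/2}(1+X)-1\bigr)^{\delta_r}\\
\times\prod_{i=[r/2]+1}^{[n/2]}\mathcal L\bigl(\chi^2\omega^{2a-2i};u^{-2i}(1+X)^2-1\bigr)\prod_{l\nmid Mp}F_l\bigl(T';\chi\omega^a(l)\,l^{-r-1}(1+X)^{\ell(l)}\bigr).
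\end{multline*}
Fact \ref{fact:KL} applies to these characters, because $\theta_T(-1)=(-1)^{r/2}$ and $\chi$ is admissible. Put also
\[
\mathcal B^{(n)}(X):=\prod_{i=1}^{[n/2]}\bigl(u^{-2i}(1+X)^2-1\bigr)\prod_{j=0}^{[n/2]}\bigl(u^{-j}(1+X)-1\bigr),\qquad
\overline{\mathcal E}^{\,(n)}_{\chi\omega^a}:=\mathcal B^{(n)}\cdot\mathcal E^{(n)}_{\chi\omega^a}.
\]

\begin{thm}\label{thm:Lambda}
The series $\overline{\mathcal E}^{\,(n)}_{\chi\omega^a}(X)$ belongs to $\Lambda[[{\bf q}]]^{(n)}$. Let $\kappa>n/2$ be an integer, let $\varepsilon$ have order $p^m$ with $m\geq0$, and put $X_{\kappa,\varepsilon}=\varepsilon(u)u^\kappa-1$. Then
\[
\mathcal E^{(n)}_{\chi\omega^a}(X_{\kappa,\varepsilon})\in\mathscr M_\kappa\bigl(\Gamma_0(M{\bf p}p^m),\chi\omega^{a-\kappa}\varepsilon\bigr)^{(n)}
\]
is a Hecke eigenform with $U_{p,n}$-eigenvalue $1$, and $\overline{\mathcal E}^{\,(n)}_{\chi\omega^a}(X_{\kappa,\varepsilon})$ is its multiple by the nonzero constant $\mathcal B^{(n)}(X_{\kappa,\varepsilon})$. If $\kappa>n+1$, then
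\[
\mathcal E^{(n)}_{\chi\omega^a}(X_{\kappa,\varepsilon})=
\begin{cases}
(E^{(n)}_{\kappa,\chi})^*&\text{if $\omega^{a-\kappa}\varepsilon$ is trivial},\\[1mm]
E^{(n)}_{\kappa,\,\chi\omega^{a-\kappa}\varepsilon}&\text{if $p$ is odd and $\omega^{2a-2\kappa}\varepsilon^2$ is non-trivial}.
\end{cases}
\]
\end{thm}

\begin{proof}
We first check integrality, using Fact \ref{fact:KL}. The $\mathcal L$-factor of index $i>[r/2]$ has denominator $u^{-2i}(1+X)^2-1$, which is the factor of index $i$ in $\mathcal B^{(n)}$. For even $r$ there is one more $\mathcal L$-factor. Its denominator is $X$ if $r=0$, and this is the factor of index $j=0$. If $r>0$, its denominator is $\pm u^{-r/2}(1+X)-1$, and this divides the factor of index $i=r/2$. Each numerator lies in $2\Lambda$, and the number of $\mathcal L$-factors is
\[
1+[n/2]-[(r+1)/2]\ \ge\ [(n+1)/2]-[(r+1)/2].
\]
Hence $\mathcal B^{(n)}(X)\mathcal A(T;X)\in\Lambda$, even for $p=2$. Since $\kappa>n/2$, we also have $\mathcal B^{(n)}(X_{\kappa,\varepsilon})\ne0$.

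Regard $\psi=\chi\omega^{a-\kappa}\varepsilon$ as a character modulo $N=M{\bf p}p^m$. Then $\psi(-1)=(-1)^\kappa$, and $\chi\omega^a(l)(1+X_{\kappa,\varepsilon})^{\ell(l)}=\psi(l)\,l^\kappa$ for $l\nmid N$. Together with Fact \ref{fact:KL}, this gives $\mathcal A(T;X_{\kappa,\varepsilon})=A_{\kappa,\psi}(T)$ factor by factor. In other words,
\[
\mathcal E^{(n)}_{\chi\omega^a}(X_{\kappa,\varepsilon})=G_{\kappa,\psi}.
\]
By Proposition \ref{prop:G} and \eqref{eq:fixed}, this is a Hecke eigenform of the stated level and character, fixed by $U_{p,n}$.

Let $\kappa>n+1$. If $\omega^{a-\kappa}\varepsilon$ is trivial, then $\psi=\chi^*$ as functions on $\Z$, and Theorem \ref{thm:stab} applies. If $p$ is odd and $\omega^{2a-2\kappa}\varepsilon^2$ is non-trivial, then $\omega^{a-\kappa}\varepsilon$ has conductor $p^{m+1}$. So $\psi$ is admissible, and Proposition \ref{prop:E} applies.
\end{proof}

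\begin{rem}
Theorem \ref{thm:Lambda} contains Theorems 4.4, 5.1, 5.2 and 5.4 of \cite{Kaw}. Two conventions should be mentioned. First, the condition $\chi(-1)=(-1)^a$ is implicit there: without it no specialization has the parity for which the Eisenstein series is defined. Second, the range $\kappa>n(n+1)/2$ used there contains exactly one case with $\kappa\le n+1$, namely $(n,\kappa)=(1,2)$. In that case \eqref{eq:defE} does not converge absolutely, and $E_{2,\psi}$ and $E^*_{2,\chi}$ are the $q$-expansions \eqref{eq:genus1} for $\psi$ and $\chi^*$. These are $G_{2,\psi}$ and $G_{2,\chi^*}$, because $F_l(m;X)=\sum_{i=0}^{{\rm val}_l(m)}(lX)^i$. So the last assertion of the theorem holds in that case too.
\end{rem}

\end{document}
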